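# Neutrino Mass Spectra with Any Number of Sterile States and Null Searches for $\nu_\mu\to\nu_e$ Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For spectra with three close neutrino masses and any number of further masses, we bound the short-baseline $\bar\nu_\mu\to\bar\nu_e$ probability by combining disappearance limits with appearance limits at equally spaced values of $L/E$. Let $d_e$ and $d_\mu$ be the total weights of the further states in $\nu_e$ and $\nu_\mu$. With $n-1$ null results, the Cauchy–Schwarz bound $4d_ed_\mu$ is replaced by $\sec^{2n+2}[\pi/(2n+2)]\,d_ed_\mu$. This constant is optimal, as are the first-order corrections for finite sensitivity. A sufficiently stringent neutrino-mode limit lowers the bound to $d_ed_\mu$ and no further. With present disappearance limits, the central LSND value requires a $\nu_\mu\to\nu_e$ probability above $2\times10^{-3}$ at the same $L/E$, for all masses and CP phases. For a fixed number of masses we also obtain a sharp bound that needs no disappearance data.

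---

The LSND experiment observed an excess of $\bar\nu_e$ events corresponding to an average transition probability [1]

$$\langle P_{\bar\nu_\mu\to\bar\nu_e}\rangle=(2.64\pm0.67\pm0.45)\times10^{-3}.\tag{1}$$

KARMEN found no excess at a shorter distance [2]. Recently MicroBooNE excluded at 95% CL the explanation of (1) by a single sterile neutrino, leaving open schemes with several [3].

The spectra that could accommodate LSND have been studied in many papers. Bilenky, Giunti, Grimus and Schwetz [4] combined the Super-Kamiokande up–down asymmetry with disappearance data to disfavor all four-neutrino spectra with three close masses (class 1). Spectra with two close pairs (class 2) were later ruled out [5], and the evidence against class 1 has grown [6]. With two or more sterile neutrinos, CP violation can suppress the neutrino signal relative to the antineutrino signal [7]. The MicroBooNE exclusion therefore does not carry over automatically. Such schemes have been studied numerically for up to three sterile states [7–9].

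For an arbitrary number of states, Giunti and Zavanin [10] related the appearance and disappearance amplitudes of each mass separately. The Cauchy–Schwarz inequality, used in this context in Refs. [11,12], bounds the full probability by $4d_ed_\mu$. This bound uses no appearance limits, and with present data it admits the central value in (1).

In this letter we determine how much it is lowered by null appearance searches, for all numbers of states, masses and phases at once. The extremal polynomial that we need is known. It solves a problem of Halász and was found by Lachance, Saff and Varga [13]. What is new, to our knowledge, is the resulting set of bounds on oscillations and the spectra that saturate them. All proofs are included.

We extend class 1 to spectra with three close masses and $N$ further masses, where $N$ is arbitrary. We work in the short-baseline (SBL) approximation, neglecting matter effects and the splittings among the three close masses. No expansion in the mixing is made. For $k=4,\dots,N+3$ define

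$$\omega_k=\Delta m^2_{k1},\qquad c_k=U_{ek}^*U_{\mu k},\qquad d_\alpha=\sum_{k\ge4}|U_{\alpha k}|^2 .$$

The $\omega_k$ may have either sign. With $t=L/2E$, unitarity gives the antineutrino and neutrino transition probabilities as

$$\bar P(t)=|F(t)|^2,\qquad P(t)=|F(-t)|^2,\qquad F(s)=\sum_{k\ge4}c_k\left(e^{-i\omega_ks}-1\right).\tag{2}$$

Both channels are thus described by one function of a real variable. The Cauchy–Schwarz inequality yields

$$\sum_k|c_k|\le g\equiv\sqrt{d_ed_\mu},\tag{3}$$

and hence $\bar P\le4g^2$.

We assume $d_e+d_\mu\le1$. Then every set of $c_k$ with $\sum|c_k|=g$ comes from a unitary matrix. Indeed, take $|U_{\alpha k}|^2=d_\alpha|c_k|/g$ for $\alpha=e,\mu$, with the required relative phases. This $2\times N$ block $\Theta$ satisfies $\Theta\Theta^\dagger\le1$. So $1-\Theta\Theta^\dagger$ is the Gram matrix of two vectors in $\mathbb C^3$, which we use as the remaining entries of the two rows. These rows are orthonormal and can be completed to a unitary matrix.

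We now bring in the appearance limits. Fix a step $h>0$ and integers $n\ge1$ and $0\le p\le n-1$, and consider the points

$$s_j=(j-p)h,\qquad j=0,\dots,n .$$

The point $s_n$ is the antineutrino signal, and $F(s_p)=F(0)=0$. Points with $j<p$ are neutrino searches. Points with $p<j<n$ are antineutrino searches at smaller $L/E$. We write $P_j=|F(s_j)|^2$.

Let $Q(z)=z^n-\sum_{j<n}\lambda_jz^j$ be any polynomial with $Q(1)=0$, and put $z_k=e^{-i\omega_kh}$. The constant terms in (2) cancel in the combination

$$F(s_n)-\sum_{j<n}\lambda_jF(s_j)=\sum_kc_k\,z_k^{-p}\,Q(z_k).\tag{4}$$

By (3), its modulus is at most $g\max_{|z|=1}|Q(z)|$, whatever the masses.

As a first step we make this maximum small. Put $M=n+1$ and $a=\cos(\pi/2M)$. With the Chebyshev polynomial $T_M$, define

$$R(e^{i\theta})=2a^{-M}e^{iM\theta/2}\,T_M\!\left(a\cos\tfrac\theta2\right),\qquad Q(z)=\frac{R'(z)}{M}.$$

Since $T_M$ has parity $(-1)^M$ and leading coefficient $2^{M-1}$, $R$ is a monic polynomial of degree $M$. Hence $Q$ is monic of degree $n$. Write $\cos\psi=a\cos(\theta/2)$ for $0\le\theta\le2\pi$, so that $T_M=\cos M\psi$. Differentiation gives

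$$Q(e^{i\theta})=a^{-M}e^{i(M/2-1)\theta}\left(\cos M\psi+i\kappa\sin M\psi\right),\qquad\kappa=\frac{a\sin(\theta/2)}{\sin\psi}.\tag{5}$$

Because $\sin^2\psi-a^2\sin^2(\theta/2)=1-a^2>0$, we have $0\le\kappa<1$. Therefore $|Q|\le a^{-M}$ on the unit circle. At $\theta=0$ both $\cos M\psi$ and $\kappa$ vanish, so $Q(1)=0$ as required.

Next we find the coefficients. Let $B$ be the $2\times2$ rotation matrix with angle $\pi/2M$, and let $W=B\,\mathrm{diag}(e^{i\theta/2},e^{-i\theta/2})$. It has determinant 1 and trace $2a\cos(\theta/2)$, so $2T_M(a\cos\frac\theta2)=\mathrm{Tr}\,W^M$. This trace is a sum over sequences of $M$ signs arranged on a circle. There are $\frac Ml\binom{m-1}{l-1}\binom{M-m-1}{l-1}$ sequences with $m$ plus signs in $l$ runs, for $0<m<M$. Each contributes $(-\tau)^lz^m$ to $R$, where $\tau=\tan^2(\pi/2M)$. Differentiating, we obtain

$$\lambda_j=\sum_{l\ge1}(-1)^{l-1}\binom{j+1}{l}\binom{n-1-j}{l-1}\tau^l .\tag{6}$$

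Since $\tan(\pi/2M)\le2/M$, the ratio of the moduli of successive terms is at most $j(n-1-j)\tau/2<1/2$. Thus every $\lambda_j$ is positive, and $Q(1)=0$ implies $\sum_j\lambda_j=1$.

Combining (3)–(6), we arrive at the main result of this letter:

$$\boxed{\ \sqrt{P_n}\;\le\;C_n\sqrt{d_ed_\mu}+\sum_{j<n,\ j\ne p}\lambda_j\sqrt{P_j},\qquad C_n=\sec^{n+1}\frac{\pi}{2n+2}.\ }\tag{7}$$

For $n=1$ this is the Cauchy–Schwarz bound. With $h=t$ and $p=n-1$, the next two cases read

$$\sqrt{\bar P(t)}\le\frac{8}{3\sqrt3}\,g+\frac13\sqrt{P(t)},\tag{8}$$

$$\sqrt{\bar P(t)}\le1.373\,g+0.314\sqrt{P(t)}+0.172\sqrt{P(2t)}.$$

For two antineutrino detectors with baselines in the ratio $1:2$, the choice $n=2$, $p=0$ gives $\sqrt{\bar P(2t)}\le1.540\,g+\frac23\sqrt{\bar P(t)}$. For large $n$ one has $C_n^2\simeq1+\pi^2/(4n+4)$.

By Minkowski's inequality, (7) remains true when all probabilities are averaged over a common distribution of $h$. It therefore applies directly to the average (1).

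It also survives invisible decay of the further mass eigenstates. In that case $|z_k|\le1$, and the negative powers of $z_k$ in the expansion of $z_k^{-p}Q(z_k)$ are replaced by powers of $z_k^*$. The resulting function is harmonic in the unit disk, so its modulus is largest on the circle.

Let us show that (7) cannot be improved. Take $N=n$ and relabel the further states by $k=1,\dots,n$. Choose positive splittings such that $z_k=e^{i\theta_k}$, where

$$a\cos(\theta_k/2)=x_k\equiv\cos(k\pi/M),\qquad0<\theta_k<2\pi .$$

By (5), $|Q(z_k)|=C_n$. With $D(z)=\prod_k(z-z_k)$ and $\eta>0$, set

$$c_k=\frac{\eta\,z_k^{\,p}}{(z_k-1)\,D'(z_k)}.\tag{9}$$

For a polynomial $q$ of degree at most $n-1$, Lagrange interpolation shows that $\sum_kq(z_k)/D'(z_k)$ is the coefficient of $z^{n-1}$ in $q$. Taking $q=(z^j-z^p)/(z-1)$, we find $F(s_j)=0$ for all $j<n$ and $F(s_n)=\eta$.

It remains to evaluate $\sum|c_k|$. The $x_k$ are the zeros of the Chebyshev polynomial of the second kind, $V(\cos\psi)=\sin M\psi/\sin\psi$. Consequently

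$$D(e^{i\theta})=a^{-n}e^{in\theta/2}\,V\!\left(a\cos\tfrac\theta2\right).$$

Using $|V'(x_k)|=M/(1-x_k^2)$ and $|z_k-1|=2\sin(\theta_k/2)$, we get

$$|c_k|=\frac{\eta\,a^M}{M}\left(1+\frac{1-a^2}{a^2-x_k^2}\right).$$

The zeros are symmetric about the origin, so

$$\sum_k\frac1{a^2-x_k^2}=\frac{V'(a)}{aV(a)}=\frac1{1-a^2}.$$

Hence $\sum|c_k|=\eta a^M$, and $\eta=C_ng$ gives equality in (7). A spectrum with $n$ sterile states thus evades all $n-1$ searches exactly and reaches the bound.

The $\lambda_j$ are optimal as well. The linear map from the $c_k$ to the $n$ values $F(s_j)$, $j\ne p$, is invertible. To see this, note that if all these values vanish, then $\sum_kc_kz_k^{-p}q(z_k)=0$ for every $q$ of degree at most $n$ with $q(1)=0$. The choice $q=(z-1)D(z)/(z-z_k)$ then gives $c_k=0$.

We may therefore perturb (9) so that $F(s_n)=\eta$ and $F(s_j)=\delta_j\ge0$ for the other points, with small $\delta_j$. Before the perturbation all terms on the right of (4) are positive, because the triangle inequality is saturated. Afterwards their phases are $O(\delta)$, so

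$$\eta-\sum_j\lambda_j\delta_j=C_n\sum_k|c_k|-O(\delta^2).$$

After a common rescaling that restores $\sum|c_k|=g$, this shows that no $\lambda_j$ can be lowered at fixed $C_n$.

For one neutrino search at the $L/E$ of the signal, the exact bound can be found for every sensitivity. Use (4) with $n=2$, $p=1$ and $Q=(z-1)(z+\lambda)$, where $3-2\sqrt2\le\lambda\le1/3$. With $u=\cos\theta$,

$$|Q|^2=2(1-u)(1+\lambda^2+2\lambda u).$$

The maximum lies at $u=-(1-\lambda)^2/4\lambda$, which gives

$$\sqrt{\bar P(t)}\le f\,g+\lambda\sqrt{P(t)},\qquad f=\frac{(1+\lambda)^2}{2\sqrt\lambda}.\tag{10}$$

Take two states at the maximizing points $z_\pm=e^{\pm i\theta}$, with $c_\pm=g\,z_\pm Q(z_\pm)^*/2f$. Then $F(t)-\lambda F(-t)=fg$ and

$$F(-t)=-\frac{2g(1-u)(u+\lambda)}{f}=g\,\frac{(1+\lambda)(1-3\lambda)}{4\lambda^{3/2}}\ge0,$$

so (10) is an equality. As $\lambda$ runs over its range, $F(-t)$ takes every value from 0 to $2g$. The minimum of (10) over $\lambda$ is therefore the exact maximum of $\sqrt{\bar P}$ at given $P$. It lies below $2g$ whenever $P<4g^2$.

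We now ask how far neutrino searches can ultimately lower the bound. Here we take all $\omega_k>0$, which is the case of interest because KATRIN limits the effective $\nu_e$ mass to 0.45 eV [14]. Fix $t_0>0$ and any bounded open interval $I$ of positive $t$. Let $\Pi(\epsilon)$ be the supremum of $\bar P(t_0)$ over all spectra with given $d_e,d_\mu$ that satisfy $P\le\epsilon$ on $I$. Then

$$\Pi(\epsilon)\ge d_ed_\mu\quad\text{for all }\epsilon>0,\qquad\lim_{\epsilon\to0}\Pi(\epsilon)=d_ed_\mu .\tag{11}$$

For the upper bound, consider a sequence of spectra with $\epsilon\to0$. Regard each set of $c_k$ as a complex measure $c^{(m)}$ on $[0,\infty)$, with total variation at most $g$. Along a subsequence, the total masses $\zeta_m$ converge to a number $\zeta$. We may also assume that the $c^{(m)}$ converge to a measure $c$ when tested with continuous functions vanishing at infinity. Put

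$$G(s)=\int e^{-i\omega s}\,dc(\omega).$$

Integrate (2) against a smooth function supported in $-I$. Its Fourier transform vanishes at infinity, so in the limit we find $G=\zeta$ on $-I$. The function $G$ is analytic for $\mathrm{Im}\,s<0$ and continuous up to the real axis. By Schwarz reflection it is constant, and $c$ is a point mass $\zeta$ at $\omega=0$.

Let $\chi$ be continuous with compact support, $0\le\chi\le1$ and $\chi(0)=1$. Then

$$F^{(m)}(t_0)=\left[\int\chi\,e^{-i\omega t_0}dc^{(m)}-\zeta_m\right]+\int(1-\chi)\,e^{-i\omega t_0}dc^{(m)} .$$

The bracket tends to zero and the last term has modulus at most $g$. This proves the upper bound.

For the lower bound, take $dc=g\rho(\omega)e^{i\omega t_0}d\omega$ with the probability density

$$\rho(\omega)=\frac{2\sin^2[(\omega-\Omega)t_0/2]}{\pi t_0(\omega-\Omega)^2}.$$

Its Fourier transform is triangular, and

$$F(s)=g\,e^{-i\Omega(s-t_0)}\max\left(0,\,1-\frac{|s-t_0|}{t_0}\right).$$

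Hence $\bar P(t_0)=g^2$ and $P\equiv0$. Now restrict $\rho$ to $0<\omega<2\Omega$ and replace it by a normalized Riemann sum. For large $\Omega$ and a fine mesh, this changes $F$ arbitrarily little on any bounded range of $s$. The result is a finite spectrum with positive splittings, which completes the proof of (11).

In this example the survival probabilities are, to the same accuracy, equal to the constants $(1-d_\alpha)^2$ for $t\ge t_0$. Searches for spectral distortions in that range cannot exclude it either.

For the numerical evaluation we use two 90% CL limits:

- $d_e\le0.0168$ from solar neutrinos [15], applied to the sum over states as in Ref. [12];
- $d_\mu\le0.041$ from Super-Kamiokande atmospheric data [16], whose authors extend it to $3+N$ schemes.

They give $g^2\le6.9\times10^{-4}$. The consequences of (7) for $h=t$, $p=n-1$ are listed in Table I.

**Table I.** Bounds from (7), with probabilities in units of $10^{-4}$. The fourth column is the largest $\langle\bar P\rangle$ if all $n-1$ neutrino probabilities vanish. The last two columns give a value that at least one of $\langle P(t)\rangle,\dots,\langle P((n-1)t)\rangle$ must reach. The value $\langle\bar P\rangle=16$ is the one-sided 90% CL lower limit from (1).

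| $n$ | $C_n^2$ | $\lambda_0,\dots,\lambda_{n-1}$ | largest $\langle\bar P\rangle$ | if $\langle\bar P\rangle=20$ | if $\langle\bar P\rangle=16$ |
|---|---|---|---|---|---|
| 1 | 4 | 1 | 27.6 | – | – |
| 2 | 64/27 | 1/3, 2/3 | 16.4 | 1.6 | – |
| 3 | 1.884 | 0.172, 0.314, 0.515 | 13.0 | 3.2 | 0.6 |
| 4 | 1.652 | 0.106, 0.189, 0.283, 0.422 | 11.4 | 3.6 | 1.1 |
| $\infty$ | 1 | | 6.9 | | |

For the central value in (1), the strongest of these constraints comes from (10). With $\lambda=0.18$, for which $f=1.641$, it yields

$$\langle P\rangle\ge2.1\times10^{-3},\tag{12}$$

where the average is taken over the LSND distribution of $L/E$. However many sterile neutrinos there are, CP violation can then reduce the neutrino signal by only about 20%.

At the MicroBooNE baseline, a typical LSND value $L/E=0.75$ m/MeV and its next two multiples correspond to $E\simeq630$, 310 and 210 MeV. For orientation, the intrinsic $\nu_e$ fraction of the Booster beam is 0.57%, and MicroBooNE observes 557 candidates in that beam where 629 are expected [3].

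These numbers have limitations that do not affect the inequalities themselves. They combine separate 90% CL limits and carry no joint confidence level. The limit on $d_\mu$ was obtained for $d_e=0$, and Ref. [16] estimates a loss of sensitivity of 3–40% otherwise. We have also not extracted $\langle P(mt)\rangle$ from the MicroBooNE spectra. We therefore do not claim that present data exclude the whole LSND range for every $N$.

The origin of the improvement is simple. The amplitude (2) consists of a constant, $-\sum c_k$, and an oscillating part, each of modulus at most $g$. The value $2g$ is reached only when both are maximal and in phase. Every null result forces the oscillating part to cancel the constant at one more point, which limits its freedom at the signal point. With many null results the constant no longer helps, and only $g$ remains.

Finally, we turn to spectra for which $d_e$ and $d_\mu$ need not be small, such as class 2 and its extensions. Suppose that the masses form $n\ge2$ groups, each degenerate in the SBL approximation. Then

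$$F(s)=\sum_{l=1}^nb_l\,e^{-i\omega_ls},\qquad\sum_lb_l=0 .$$

With $z_l=e^{-i\omega_lh}$, expand $\prod_l(z-z_l)=\sum_jD_jz^j$. Since this polynomial vanishes at every $z_l$, we have $\sum_jD_jF(s_j)=0$. Moreover $D_n=1$ and $|D_j|\le\binom nj$. This is the recurrence argument familiar from Turán's power sum method [17], and it gives

$$\sqrt{P_n}\le\sum_{j<n,\ j\ne p}\binom nj\sqrt{P_j}\,,\tag{13}$$

with no condition on the mixing.

The coefficients in (13) cannot be lowered. Let distinct $z_l$ approach 1, so that $D_j\to(-1)^{n-j}\binom nj$. Choose the $b_l$ by solving the Vandermonde system $F(s_j)=(-1)^{n-1-j}\delta_j$ for $j<n$, with $\delta_j\ge0$ and $\delta_p=0$. Then $F(s_n)\to\sum_j\binom nj\delta_j$. A common rescaling makes the $b_l$ small enough to come from a unitary matrix, and it leaves the ratio of the two sides of (13) unchanged.

For $h=t$ and $p=n-1$, it follows that

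$$\bar P(t)\le(2^n-n-1)^2\max_{1\le m<n}P(mt).\tag{14}$$

The factor is 1 for the four-neutrino spectra of both classes, 16 for three groups and 121 for four groups. In any scheme with three groups, the central LSND value thus requires $\langle P(t)\rangle$ or $\langle P(2t)\rangle$ to exceed $1.6\times10^{-4}$, independently of all disappearance experiments.

In this letter we have obtained bounds on SBL $\bar\nu_\mu\to\bar\nu_e$ transitions that combine disappearance and appearance limits for any number of sterile neutrinos. Null searches reduce the coefficient of $d_ed_\mu$ from 4 to $64/27$, $1.884$, $1.652,\dots$, and each value is attained by an explicit spectrum. The limiting coefficient is 1. With the present disappearance limits it corresponds to about a quarter of the LSND probability. Equations (7), (10) and (13) specify the sensitivity with which a neutrino-mode experiment can test the LSND signal for all these mass spectra at once.

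---

**References**

[1] A. Aguilar *et al.* (LSND), Phys. Rev. D **64**, 112007 (2001).

[2] B. Armbruster *et al.* (KARMEN), Phys. Rev. D **65**, 112001 (2002).

[3] MicroBooNE Collaboration, Nature **648**, 64 (2025), arXiv:2512.07159.

[4] S. M. Bilenky, C. Giunti, W. Grimus and T. Schwetz, Phys. Rev. D **60**, 073007 (1999), hep-ph/9903454.

[5] M. Maltoni, T. Schwetz, M. A. Tórtola and J. W. F. Valle, Nucl. Phys. B **643**, 321 (2002).

[6] M. Dentler *et al.*, JHEP **08** (2018) 010.

[7] G. Karagiorgi *et al.*, Phys. Rev. D **75**, 013011 (2007); M. Maltoni and T. Schwetz, Phys. Rev. D **76**, 093005 (2007).

[8] J. M. Hardin *et al.*, JHEP **09** (2023) 058.

[9] D. Cianci, A. Furmanski, G. Karagiorgi and M. Ross-Lonergan, arXiv:1702.01758.

[10] C. Giunti and E. M. Zavanin, arXiv:1508.03172.

[11] S. M. Bilenky, C. Giunti and W. Grimus, hep-ph/9710209.

[12] M. Blennow *et al.*, arXiv:2502.19480; J. Hernández-García, J. López-Pavón and S. Urrea, arXiv:2604.20951.

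[13] M. Lachance, E. B. Saff and R. S. Varga, Math. Z. **168**, 105 (1979).

[14] KATRIN Collaboration, Science **388**, 180 (2025).

[15] K. Goldhagen, M. Maltoni, S. E. Reichard and T. Schwetz, Eur. Phys. J. C **82**, 116 (2022). We use the limit for the GS98 solar model.

[16] K. Abe *et al.* (Super-Kamiokande), Phys. Rev. D **91**, 052019 (2015), arXiv:1410.2008.

[17] P. Turán, *On a New Method of Analysis and Its Applications* (Wiley, New York, 1984).
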